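\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\J}{\mathbf J}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\Lm}{\mathsf L}
\newcommand{\Rm}{\mathsf R}
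\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Hidden symmetry algebras\\ of rotationally invariant quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accidental degeneracies of a rotationally invariant system are described by an algebra that contains the angular momentum $\J$ and whose scalars are functions of the energy and of $\J^2$. Such algebras have been computed one model at a time, most recently for the oscillator in the field of a Dirac monopole. We show that they all come from one explicit family $\Alg_n(P)$, labelled by a rank $n$ and a polynomial $P$. For any spherically symmetric metric other than a cylinder, any potential and any monopole charge, a hidden symmetry of any order forces the existence of a canonical conserved tensor. This tensor generates $\Alg_n(P)$ with $\J$, and it yields all the symmetries up to scalar denominators. An algebra of this kind whose classical limit is a normal cone is exactly $\Alg_n(P)$. We obtain a Poincar\'e--Birkhoff--Witt basis, a complete presentation and all the irreducible finite-dimensional representations of the family, which answers the questions of Marquette and Vinet on the algebra of the monopole oscillator. The classical form of the argument classifies the four-dimensional conical symplectic singularities with $\so(3)$ symmetry.
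\end{abstract}

\section{Introduction}

A level of a particle in a central field usually carries a single angular momentum. When it carries several, one looks for conserved tensors that connect them. The Runge--Lenz vector and the quadrupole of the oscillator close with $\J$ on $\so(4)$ and $\su(3)$, but Lie algebras are the exception. On the sphere the commutators become cubic \cite{Higgs}. On the curved Bertrand spaces, conserved tensors of arbitrary rank and integrals of arbitrary order appear \cite{BEHR,Riglioni}. The oscillator with a monopole of McIntosh and Cisneros \cite{MC} has a conserved tensor of rank~2 and order four \cite{LMV}, whose relations were found only recently by Marquette and Vinet \cite{MV}. They asked whether these relations are complete, whether the algebra has a Poincar\'e--Birkhoff--Witt (PBW) basis, and whether it has representations with multiplicities or of mixed parity.

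Our aim is to answer the general question behind these computations: which algebras can describe an accidental degeneracy in the presence of rotational invariance? In two dimensions one has the deformed oscillator and its structure function \cite{Daskaloyannis,IM}. We construct its covariant counterpart and prove that it is universal.

Parts of the family are known. Tensors of rank $\frac12$ and $1$ occur in the infinitesimal Hecke algebras \cite{EGG}. The classical limits include the dihedral quotients of $\C^4$ and the isolated symplectic singularities of Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers \cite{BBFJLS}. Our method, which is to set $J_+=1$ in the algebra of highest components, is a form of the Whittaker reduction of Kostant \cite{Kostant}. It leads to the noncommutative Kleinian singularities of type~D \cite{Levy,Boddington}, whose realisation by difference operators is familiar from the theory of Coulomb branches \cite{BFN}. The closest geometric classifications concern compact multiplicity-free Hamiltonian manifolds \cite{Iglesias,Knop} and symplectic singularities with a torus action of maximal rank \cite{NamikawaToric}.

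We prove four theorems. The first constructs an algebra $\Alg_n(P)$ from a rank $n$ and a polynomial $P$, and gives its basis and relations. The second, which is the main one, shows that the hidden symmetries of lowest rank always generate one of these algebras, and that they determine all the other symmetries up to denominators in $\J^2$. No closure of the commutators, finite generation or bound on the order is assumed. The third removes the denominators when the classical limit is normal, and lists the four-dimensional conical symplectic singularities with $\so(3)$ symmetry. The fourth describes the irreducible representations by the zeros of $P$. The algebra of \cite{MV} is the case $n=2$, $\deg P=3$.

Section~\ref{sec:systems} defines the class of algebras, and Section~\ref{sec:family} the family. The classification is stated in Sections~\ref{sec:class} and \ref{sec:cones}. Section~\ref{sec:reps} treats the representations and Section~\ref{sec:monopole} the monopole oscillator. All proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} records what remains open.

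\section{The systems and their tensor operators}\label{sec:systems}

We work over a field $\F\supset\C$ and write $\N=\{0,1,2,\dots\}$. Put $e=J_+$, $f=J_-$, $h=J_z$, so that
\begin{equation}\label{eq:A}
[h,e]=e,\qquad [h,f]=-f,\qquad [e,f]=2h,\qquad A:=\J^2+\tfrac14=ef+(h-\tfrac12)^2 .
\end{equation}
The enveloping algebra of $\so(3)$ is $U$, and $D_l$ is the representation of spin $l$. In an algebra containing $\J$, we identify an irreducible tensor of rank $j\in\frac12\N$ with its highest component. This is an element of
\[
\Hh_j=\{b:\ [e,b]=0,\ [h,b]=jb\}.
\]
The sum $\Hh=\bigoplus_j\Hh_j$ is an algebra in which $e$ is central. For $U$ it is $\F[A,e]$. The coupling of two tensors to rank $j$ is $[b\otimes b']^{(j)}$, and their scalar product is $b\cdot b'$.

\begin{definition}\label{def:hidden}
A \emph{hidden symmetry algebra} is an $\F$-algebra $\Aa\supsetneq U$ without zero divisors such that
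\begin{enumerate}[label=(\alph*),nosep]
\item $\Aa$ is spanned by components of irreducible tensors;
\item its scalars are the polynomials in $\J^2$, that is, $\Hh_0=\F[A]$;
\item for each tensor $b\ne0$ there is a tensor $b^*$ of the same rank with $b^*\cdot b\neq0$.
\end{enumerate}
\end{definition}

Consider a Schr\"odinger operator in three dimensions with a spherically symmetric metric, a central potential and a monopole of charge $q\in\frac12\Z$. With the arc length as radial coordinate, and after a rescaling of the wave functions, it reads
\begin{equation}\label{eq:H}
H=-\partial_r^2+\rho(r)\,\J^2+V(r).
\end{equation}
Here $\rho>0$ and $V$ are smooth real functions on an interval. We assume that $\rho$ is not constant, which excludes only the cylinder.

\begin{proposition}\label{prop:physical}
Let $\mathcal S$ be the algebra of all differential operators that commute with \eqref{eq:H}, and let $\F=\C(H)$. Then $\mathcal S\otimes_{\C[H]}\F$ is either $U$ or a hidden symmetry algebra, and all its tensors have integer rank.
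\end{proposition}

\section{The algebras $\Alg_n(P)$}\label{sec:family}

\subsection{Realisation}
In the Weyl algebra of $x_1,x_2$, let
\[
e=x_1\partial_2,\quad f=x_2\partial_1,\quad h=\tfrac12(x_1\partial_1-x_2\partial_2),\quad z=\tfrac12(x_1\partial_1+x_2\partial_2+1).
\]
Then $A=z^2$, and $z=l+\frac12$ on the space $D_l$ of homogeneous polynomials of degree $2l$. Let $\Ww$ be the algebra obtained by inverting the nonzero polynomials in $z$. It has no zero divisors, and its tensors of rank $j$ are the sums
\begin{equation}\label{eq:shifts}
\sum_{k=-j}^{j}g_k(z)\,x_1^{j+k}\partial_2^{\,j-k},\qquad g_k\in\F(z).
\end{equation}
The $k$-th term changes $l$ by $k$. We call it the part of shift $k$.

\begin{definition}\label{def:family}
Let $n\in\frac12\N$ be positive, let $P\in\F[t]$ be nonzero and let $\kappa\in\F$ satisfy $\kappa^2=P(0)$. If $n\notin\Z$, we require $\kappa=0$. With $s=z+\frac n2$, set
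\begin{equation}\label{eq:T}
T=x_1^{2n}+\delta(z)\,e^n+F(z)\,\partial_2^{2n},\qquad
\delta(z)=\frac{\kappa}{z^2-n^2/4},\qquad F(z)=\frac{P(s^2)}{4s^2z(z+n)} .
\end{equation}
The algebra $\Alg_n(P)$ is the subalgebra of $\Ww$ generated by $\J$ and $T$.
\end{definition}

Terms containing $\kappa$ are absent when $n\notin\Z$. Multiplying $T$ by $c$ amounts to replacing $(P,\kappa)$ by $(c^2P,c\kappa)$, so the sign of $\kappa$ does not affect the isomorphism class.

\subsection{Basis and relations}
Let $\Lm$ and $\Rm$ be left and right multiplication by $A$, and let
\begin{equation}\label{eq:phi}
\phi_j=(\Lm-\Rm)^2-2j^2(\Lm+\Rm)+j^4 .
\end{equation}
Define polynomials $g_1,g_2$ by separating the odd and even parts in $z$ of
\begin{equation}\label{eq:g}
\frac{z+n}{2n}\,g_1(z^2)-g_2(z^2)=\frac{P(s^2)-P(0)}{2s^2}.
\end{equation}

\begin{theorem}\label{thm:family}
The algebra $\Alg_n(P)$ is a hidden symmetry algebra with the following properties.
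\begin{enumerate}[label=(\roman*)]
\item The highest component $T$ satisfies
\begin{align}
\phi_nT&=-4n^2\kappa\,e^n,\label{eq:R0}\\
TAT-\tfrac12\{A,T^2\}+n^2T^2&=g_1(A)\,e^{2n},\label{eq:R1}\\
\phi_{2n}T^2+24n^2\kappa\,e^nT&=16n^2g_2(A)\,e^{2n}.\label{eq:R2}
\end{align}
\item The components of the tensors
\begin{equation}\label{eq:basis}
e^aA^bT^N,\qquad e^aA^b\,[A,T^{N+1}],\qquad a,b,N\in\N,
\end{equation}
form a basis.
\item The tensor $[J\otimes T]^{(n-1)}$ lies in $U$, and $[T\otimes T]^{(j)}$ lies in $U+UTU$ for $0\le j<2n$. Any equalities expressing these facts form, with the relations of covariance under $\so(3)$, a complete presentation. For $n=\frac12$ the first tensor is to be replaced by $\J\cdot[T\otimes T]^{(1)}$.
\end{enumerate}
\end{theorem}

\section{The classification}\label{sec:class}

\begin{theorem}\label{thm:class}
Let $\Aa$ be a hidden symmetry algebra, and let $n$ be the lowest rank of a tensor not in $U$. Let $\Aa_0$ be the subalgebra generated by $\J$ and all the tensors of rank $n$.
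\begin{enumerate}[label=(\roman*)]
\item There is an isomorphism $\Aa_0\cong\Alg_n(P)$ fixing $\J$. The polynomial $P$ is unique up to multiplication by a nonzero square of $\F$.
\item For every $a\in\Aa$ there is a polynomial $\gamma\ne0$ such that $a\,\gamma(\J^2)\in\Aa_0$.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:physical}, this gives the following.

\begin{corollary}
Suppose that \eqref{eq:H} has a symmetry that is not a polynomial in $\J$ with coefficients in $\C(H)$. Then it has a conserved tensor $T$ of some integer rank $n$ that generates $\Alg_n(P)$ with $\J$ over $\C(H)$. Every symmetry, of any order, becomes a polynomial in $H$, $\J$ and $T$ after multiplication by a nonzero polynomial in $H$ and $\J^2$.
\end{corollary}

The metric, the potential and the charge thus enter the relations only through $n$ and $P$.

\section{Classical limits and symplectic singularities}\label{sec:cones}

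By a \emph{cone} we mean a finitely generated normal Poisson domain $\Rr$ over $\C$, or its spectrum, with the following structure. It is graded by nonnegative rational numbers, $\Rr_0=\C$, the bracket has degree $-1$, and $\Rr_1$ contains a nonzero $\so(3)$ triple $\J$. In a cone we put $A=\J^2=ef+h^2$. A cone is a \emph{symplectic singularity} \cite{Beauville} if its smooth locus is symplectic and the form extends holomorphically to a resolution.

Replace the $\partial_i$ by commuting momenta $y_i$, so that $e=x_1y_2$ and $z=\frac12(x_1y_1+x_2y_2)$. For $d\in\N$, let $\Yy_{n,d}$ be the spectrum of the Poisson algebra generated by $\J$ and
\begin{equation}\label{eq:Tcl}
T=x_1^{2n}+z^{2d-4}y_2^{2n}\quad(d\ge1),\qquad T=x_1^{2n}+2z^{-2}e^n+z^{-4}y_2^{2n}\quad(d=0,\ n\in\Z).
\end{equation}
The tensor $T$ is given the degree $n+d-2$. Let $\Xx_{n,d}$ be the spectrum of the Poisson algebra generated by $z$, $\J$, $x_1^{2n}$ and $z^dy_2^{2n}$. It has the extra symmetry generated by $z$.

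\begin{theorem}\label{thm:cones}
\begin{enumerate}[label=(\roman*)]
\item Let $\Aa\supsetneq U$ be a filtered algebra over $\C$, with $\J$ in degree one. Suppose that its associated graded algebra is a cone whose scalars form the polynomial ring $\C[\J^2]$. Then $\Aa\cong\Alg_n(P)$ with $n+\deg P>2$, and the cone is $\Yy_{n,\deg P}$. Every $\Alg_n(P)$ with $n+\deg P>2$ arises in this way.
\item The four-dimensional cones that are symplectic singularities are:
\begin{itemize}[nosep]
\item the varieties $\Yy_{n,d}$ with $n+d>2$;
\item the varieties $\Xx_{n,d}$;
\item when $\J^2=0$, the products $\C^2\times S$, with $S$ a plane or a Kleinian singularity, and their quotients by a graded symplectic involution of the form $(-1,\iota)$.
\end{itemize}
\end{enumerate}
\end{theorem}

By (i), a known algebra is located in the family by the rank and the degree of its generator. In the table, a Lie algebra stands for the relevant quotient of its enveloping algebra. The last line is established in Section~\ref{sec:monopole}.
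\begin{center}
\begin{tabular}{ccl}
rank & $\deg P$ & algebra\\ \hline
$1$ & $2$ & $\so(4)$, Kepler problem with or without monopole\\
$2$ & $1$ & $\su(3)$, isotropic oscillator\\
$3$ & $0$ & $\mathfrak{sp}(4)$ with its principal $\so(3)$\\
$n$ & $1$ & quantisations of the singularity $\Yy(2n)=\Yy_{n,1}$ of \cite{BBFJLS}\\
$n$ & $2$ & spherical Cherednik algebras of the dihedral group of order $4n$\\
$2$ & $3$ & oscillator in the field of a monopole
\end{tabular}
\end{center}

Beauville raised the problem of classifying the isolated symplectic singularities \cite{Beauville}. The proof of (ii) shows that $\Yy_{n,d}$ and $\Xx_{n,d}$ are singular in codimension two when $d\ge2$. Hence an isolated conical symplectic singularity of dimension four with $\so(3)$ symmetry is a finite quotient of $\C^4$, or is one of $\Xx_{n,1}$, $\Yy_{n,1}$, $\Yy_{n,0}$.

\section{Representations}\label{sec:reps}

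Let $\F=\C$. We consider representations that are direct sums of multiplets $D_l$, with arbitrary multiplicities. All finite-dimensional representations are of this kind. Put
\[
p(l)=P\big((l+\tfrac{n+1}{2})^2\big).
\]

\begin{theorem}\label{thm:reps}
Every irreducible representation of $\Alg_n(P)$ of this kind is a chain
\[
D_{l_0}\oplus D_{l_0+n}\oplus D_{l_0+2n}\oplus\cdots
\]
without multiplicities, and it is determined by $l_0$. The chain stops at its first member $l$ with $p(l)=0$, and it is infinite if there is none. A value $l_0\in\frac12\N$ occurs if and only if
\begin{equation}\label{eq:bottom}
p(l_0-n)=0,\qquad\text{or}\qquad 2l_0+1<2n\ \text{ and }\ 2l_0+1\ne n .
\end{equation}
\end{theorem}

For the three Lie algebras of the table, such modules were studied by Penkov and Serganova \cite{PS}. For the monopole oscillator, the finite chains at the physical energies were found in \cite{MV}, where the absence of multiplicities and the fixed parity were assumptions.

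\section{The oscillator in the field of a monopole}\label{sec:monopole}

In \cite{MV}, an abstract algebra $\Alg(H,q)$ is generated by $\J$ and a tensor $T'$ of rank~2. Its five relations prescribe $\J\cdot T'$ and $[T'\otimes T']^{(j)}$ for $j=0,1,2,3$. It maps onto the algebra $\mathcal S(H,q)$ generated by the corresponding operators on the Hilbert space.

\begin{corollary}\label{cor:monopole}
For all complex values of $H$ and $q$, one has $\Alg(H,q)\cong\Alg_2(P)$ with
\[
P(t)=(H^2-t)\big((q+\tfrac12)^2-t\big)\big((q-\tfrac12)^2-t\big),\qquad \kappa=H(q^2-\tfrac14).
\]
It has the PBW basis \eqref{eq:basis} and the classical limit $\Yy_{2,3}$. None of its irreducible finite-dimensional representations has multiplicities or mixed parity. With $H$ central and $q\in\frac12\Z$, the map $\Alg(H,q)\to\mathcal S(H,q)$ is an isomorphism.
\end{corollary}

The shift by the quadrupole that defines $T'$ in \cite{MV} is the normalisation \eqref{eq:R0}, which is available in every rank.

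\section{Proofs}\label{sec:proofs}

We begin with two lemmas that serve both the construction and the classification. The following value of $\phi_j$ is used throughout. On an operator that maps the eigenvalue $z^2$ of $A$ to $(z+k)^2$,
\begin{equation}\label{eq:phival}
\phi_j=(k^2-j^2)\big((2z+k)^2-j^2\big).
\end{equation}

\subsection{Highest components}

Part (i) of the first lemma extends to all ranks an identity used for rank~2 in \cite{MV}.

\begin{lemma}\label{lem:basic}
Let $\Aa\supset U$ have no zero divisors and satisfy (a). Let $b\in\Hh_j$ and $b^*\in\Hh$.
\begin{enumerate}[label=(\roman*)]
\item $\phi_jb=eb'$ for some $b'\in\Hh_{j-1}\cap UbU$, with $b'=0$ if $j<1$.
\item $\Aa[e^{-1}]=\bigoplus_{i\ge0}h^i\,\Hh[e^{-1}]$. An element of $\Hh\cap UbU$ is a linear combination of the $e^aA^ibA^{i'}$, and an element of $\Hh\cap Ub^*UbU$ is a linear combination of the $e^aA^ib^*A^{i'}bA^{i''}$, where $a\in\Z$.
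\end{enumerate}
\end{lemma}

\begin{proof}
(i) Work in $UbU$ modulo $eUbU$. Every $c\in\Hh_j\cap UbU$ commutes with $e$, so \eqref{eq:A} gives
\[
Ac\equiv(h-\tfrac12)^2c,\qquad cA\equiv(h-\tfrac12-j)^2c .
\]
By \eqref{eq:phival}, $\phi_jb\equiv0$, that is, $\phi_jb=eb'$. Since $e$ is not a zero divisor, $b'$ commutes with $e$ and has weight $j-1$. By (a) there are no such elements of negative weight.

(ii) The element $e$ can be inverted because $\operatorname{ad}e$ is locally nilpotent. The right side is an algebra containing $\Hh$ and $f=e^{-1}(A-(h-\frac12)^2)$, hence all of $\Aa$. The sum is direct because $[e,h^iw]=((h-1)^i-h^i)ew$ for $w\in\Hh[e^{-1}]$. For the last statement, eliminate $f$ and move the powers of $h$ to the left. Only the term free of $h$ can remain.
\end{proof}

Next let $F\in\F(z)$ be any function with $F(-z-n)=F(z)$, and let $\delta$ be as in \eqref{eq:T}. On the $\F(z)$-space with basis $v_k$, $k\in n\Z$, define
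\begin{equation}\label{eq:jacobi}
ev_k=v_k,\qquad Av_k=(z+k)^2v_k,\qquad Tv_k=v_{k+n}+\delta(z+k)\,v_k+F(z+k-n)\,v_{k-n}.
\end{equation}

\begin{lemma}\label{lem:jacobi}
The operators \eqref{eq:jacobi} satisfy \eqref{eq:R0}--\eqref{eq:R2} with rational functions $g_1,g_2$. These functions are polynomials if and only if $F$ has the form \eqref{eq:T} for a polynomial $P$ with $P(0)=\kappa^2$. They are then given by \eqref{eq:g}.
\end{lemma}

\begin{proof}
Relation \eqref{eq:R0} follows from \eqref{eq:phival}. Consider the left sides of \eqref{eq:R1} and \eqref{eq:R2}. Their parts of shift $\pm2n$ vanish, by \eqref{eq:phival} and the identity $(z+n)^2-\frac12(z^2+(z+2n)^2)+n^2=0$. The part of shift $n$ of $T^2$ is that of $T$ multiplied by
\[
\Sigma=\delta(z)+\delta(z+n)=\frac{2\kappa}{s^2-n^2}.
\]
For $TAT$ the multiplier is $2\kappa+n^2\Sigma/4$. The two left sides thus have the multipliers $2\kappa-(s^2-n^2)\Sigma$ and $24n^2\kappa-12n^2(s^2-n^2)\Sigma$, which are zero. The same holds for the shift $-n$. The diagonal parts give the even functions
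\begin{align*}
g_1(z^2)&=2n(n+z)F(z)+2n(n-z)F(-z)+n^2\delta^2,\\
g_2(z^2)&=(n^2-z^2)\big(F(z)+F(-z)+\delta^2\big)+\tfrac32\kappa\delta .
\end{align*}
Eliminating $F(-z)$, we find
\[
\frac{z+n}{2n}\,g_1(z^2)-g_2(z^2)=2z(z+n)F(z)-\frac{\kappa^2}{2s^2}.
\]
By separation of the odd and even parts, $g_1$ and $g_2$ are polynomials exactly when the right side is one. Since $z(z+n)F(z)$ is even in $s$, this is the stated condition.
\end{proof}

\subsection{The family}\label{sec:prooffamily}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
\emph{The relations.} The algebra $\Hh$ of $\Ww$ acts on $\bigoplus_{k\in\frac12\Z}\F(z)v_k$: the operator $z$ multiplies $v_k$ by $z+k$, while $x_1v_k=v_{k+1/2}$ and $\partial_2v_k=v_{k-1/2}$. By \eqref{eq:shifts}, an element of $\Hh_j$ is determined by its value on $v_0$. The elements $e,A,T$ act by \eqref{eq:jacobi}, so Lemma~\ref{lem:jacobi} gives (i).

Let $b\in\Hh_j$ be at most quadratic in the components of $T$. Relation \eqref{eq:R0} reduces $TA^2$, and \eqref{eq:R1} reduces $TAT$. Hence Lemma~\ref{lem:basic}(ii) gives polynomials $\gamma_i$ with
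\[
b=\gamma_2(\Lm,\Rm)\,e^{j-2n}T^2+\gamma_1(\Lm,\Rm)\,e^{j-n}T+\gamma_0(A)\,e^j ,
\]
where only integer powers of $e$ occur. If $j<2n$, then $b$ has no part of shift $2n$, by \eqref{eq:shifts}. So $\gamma_2$ vanishes on the parabola $\phi_{2n}=0$ and is divisible by $\phi_{2n}$. Relation \eqref{eq:R2} then removes the first term. If $j<n$, relation \eqref{eq:R0} removes the second in the same way. This proves that the relations of (iii) exist.

\emph{Spanning.} Let $\Aa'$ be the abstract algebra defined by relations of that form. Filter it lexicographically, first by the number of factors $T$ and then by the number of factors $\J$. The associated graded algebra is commutative. In it, the components of $T$ satisfy the quadratic equations that generate the ideal of the rational normal curve. They may therefore be represented by the monomials of degree $2n$ in a spinor $\eta$.

Modulo $A$, the components of $\J$ are likewise represented by the quadratic monomials in a spinor $\xi$. The remaining relation sets to zero the multiples of $(\xi\wedge\eta)^2$. Modulo $A$, the part of degree $a\ge1$ in $\J$ and $N\ge1$ in $T$ is thus a quotient of
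\[
(D_a\otimes D_{Nn})\big/(\xi\wedge\eta)^2(D_{a-1}\otimes D_{Nn-1})=D_{a+Nn}\oplus D_{a+Nn-1},
\]
where $D_{-1/2}=0$. The two highest components are the symbols of $e^aT^N$ and $e^{a-1}[A,T^N]$. For $a=0$ or $N=0$ only the first occurs. By induction on the filtration, the components of \eqref{eq:basis} span $\Aa'$.

\emph{Independence.} In $\Ww$, for $N\ge1$, the part of highest shift of $e^a\big(\gamma(A)T^N+\gamma'(A)[A,T^N]\big)$ is
\begin{equation}\label{eq:top}
\big(\gamma(z^2)+Nn(2z-Nn)\gamma'(z^2)\big)\,e^ax_1^{2Nn}.
\end{equation}
It vanishes only if $\gamma=\gamma'=0$. The elements \eqref{eq:basis} are therefore independent in $\Alg_n(P)$, and $\Aa'\to\Alg_n(P)$ is an isomorphism. This proves (ii), (iii) and the conditions (a), (b).

\emph{Condition (c).} Let $b\in\Hh_j$ have highest shift $k=Nn$, and denote its part of shift $i$ by $b_i$. If $k=0$, take $b^*=e^j$. Otherwise let $b'=(\Lm-\Rm)\phi_n\phi_{2n}\cdots\phi_{k-n}(e^{j-k}T^N)$, whose only nonzero parts are $b'_k$ and $b'_{-k}$. For a polynomial $\gamma$,
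\[
b'\gamma(A)\cdot b=\gamma((z+k)^2)\;b'_{-k}\cdot b_k+\gamma((z-k)^2)\;b'_k\cdot b_{-k}.
\]
Up to a nonzero rational function, $b'_{-k}\cdot b_k$ is the scalar product of the tensor $x_1^{j+k}\partial_2^{j-k}$ with its adjoint, so it is not zero. Hence $b^*=b'$ or $b^*=b'A$ has the required property.
\end{proof}

\subsection{The classification}\label{sec:proofclass}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{A module of generic angular momentum.} Let $\Bb=\Hh/(e-1)$. Each $\Hh_j$ embeds in $\Bb$, where $\Hh_j\subset\Hh_{j+1}$. The algebra $\Bb$ is the direct sum of the two unions, over integer and over half-integer $j$. Let
\[
M=\Bb\otimes_{\F[A]}\F(z),\qquad v=1\otimes1,
\]
where $A$ acts on $\F(z)$ as $z^2$. The algebra $\Bb$ acts $\F(z)$-linearly on $M$. The map $b\mapsto bv$ is injective because $\Aa$ has no zero divisors.

For $b\in\Hh_j$, apply the product $\phi_j\phi_{j-1}\cdots$ over the positive indices. By Lemma~\ref{lem:basic}(i) and condition (b), the result lies in $\F[A]$, and it is zero if $j\notin\Z$. With \eqref{eq:phival}, this has three consequences.
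\begin{enumerate}[label=(\arabic*),nosep]
\item $M=\bigoplus_{k\in\frac12\Z}M_k$, with $A=(z+k)^2$ on $M_k$. The block $M_k\to M_{k'}$ of $b$ vanishes unless $j-|k'-k|\in\N$.
\item The block $M_k\to M_k$ of $b$ is a scalar $E_b(z+k)$, where $E_b$ is an even rational function with at most simple poles. In particular $M_0=\F(z)v$.
\item If $bv\in M_0$, then $b\in U$. Indeed $b$ then commutes with $A$, so $E_{b^2}=E_b^2$. This function has at most simple poles, so $E_b$ is a polynomial.
\end{enumerate}
The substitution $z\mapsto-z$ defines a conjugation $w\mapsto\bar w$ of $M$, which commutes with $\Bb$ and exchanges $M_k$ and $M_{-k}$.

\emph{Irreducibility.} Let $0\ne w\in M_k$ with $k\ne0$, and let $M'$ be the submodule that it generates over $\Bb\otimes\F(z)$. After multiplying $w$ by a polynomial in $z^2$, we have $w+\bar w=bv$ for a nonzero tensor $b$. By (c) and Lemma~\ref{lem:basic}(ii), some combination of the $A^ib^*A^{i'}bA^{i''}$ is a nonzero polynomial in $A$. Applying it to $v$ shows that $v\in M'+\overline{M'}$. Both summands are sums of eigenspaces of $A$, so $v\in M'$. Thus $M$ is irreducible.

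By (2), every $M_k$ then has dimension at most one. Let $\Lambda=\{k:M_k\ne0\}$, a set symmetric about $0$. If $k,k'\in\Lambda$, some tensor $b$ has a nonzero block $M_k\to M_{k'}$. Its value on $v$ shows that $b$ is annihilated by a product of $\Lm-\Rm$ and of operators $\phi_i$ with $i\in\Lambda$. By \eqref{eq:phival}, $k'-k\in\Lambda$. So $\Lambda$ is a group, and it is nonzero by (3).

Write $\Lambda=n\Z$ with $n>0$. By (1) and (3), the tensors of rank less than $n$ lie in $U$. If $b\in\Hh_j$ has a nonzero block of shift $\pm n$, then $\phi_{n+1}\cdots\phi_jb$ lies in $\Hh_n$ and the same block is still nonzero. Hence $n$ is the lowest rank of a tensor outside $U$.

\emph{The tensors of rank $n$.} Taking the component of $bv$ in $M_n$ embeds $\Hh_n/(\Hh_n\cap U)$ in $M_n$. There $\Lm-\Rm$ acts as $2ns$. The quotient is therefore a torsion-free module of rank one over $\F[\Lm-\Rm]$.

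Let $T\in\Hh_n\setminus U$. Lemma~\ref{lem:basic}(i) gives $\phi_nT=\gamma(A)e^n$, with $\gamma=0$ if $n\notin\Z$. For integer $n$ we have $\phi_ne^n=-n^2(4A-n^2)e^n$. So the addition to $T$ of a unique element of $\Hh_n\cap U$ makes $\gamma$ a constant $-4n^2\kappa$. Then $T$ is tridiagonal on $M$, with diagonal entries $\delta(z+k)$.

Let $F_\pm$ be the product of the blocks $M_k\to M_{k\pm n}\to M_k$ of $T$. The values of $E_{T^2}$ and $E_{TAT}$ give two independent linear equations for $F_\pm$. As these functions are even, the solution is $F_\pm=F(\pm(z+k))$ for one rational function $F$. Comparing $k$ and $k+n$ gives $F(z)=F(-z-n)$.

We claim that $F\ne0$. The block $M_0\to M_n$ of $T$ is nonzero because $T\notin U$. By irreducibility, some $b\in\Hh_n$ has a nonzero block $M_n\to M_0$. Since the module above has rank one, $\gamma(\Lm-\Rm)b-\gamma'(\Lm-\Rm)T\in U$ for some nonzero polynomials $\gamma,\gamma'$. So this block of $T$ is nonzero as well.

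In a suitable basis, $e,A,T$ now act by \eqref{eq:jacobi}. By (3), the functions $g_1,g_2$ of Lemma~\ref{lem:jacobi} are polynomials, so $F$ has the form \eqref{eq:T} with $P\ne0$. The subalgebras generated by $e,A,T$ in $\Aa$ and in $\Ww$ are isomorphic, since both act by \eqref{eq:jacobi}, faithfully in each rank. By Lemma~\ref{lem:basic}(ii), the isomorphism extends when $e^{-1}$ and $h$ are adjoined, and by \eqref{eq:A} it preserves $f$. Thus $\J$ and $T$ generate $\Alg_n(P)$.

\emph{The canonical generator.} Choose $T$ with $\deg P$ minimal. Together with any other tensor of rank $n$, it generates a cyclic submodule of $\Hh_n/(\Hh_n\cap U)$. Let $T_1$ be a generator, with polynomial $P_1$. If $T\equiv\gamma(\Lm-\Rm)T_1$, then
\[
P(s^2)=\gamma(2ns)\,\gamma(-2ns)\,P_1(s^2),
\]
so $\gamma$ is constant. Hence $T$ generates the whole module, and $\Aa_0\cong\Alg_n(P)$. A normalised generator is unique up to a constant. By \eqref{eq:basis}, the tensor \eqref{eq:T} is such a generator for $\Alg_n(P)$. This gives the uniqueness of $P$ and proves (i).

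Finally, by (1), the rank of $\Hh_j$ as a right $\F[A]$-module is at most the number of $k\in n\Z$ with $j-|k|\in\N$. By \eqref{eq:basis}, $\Hh_j\cap\Aa_0$ already has this rank. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:physical}]
The principal symbol of a symmetry is a Killing tensor. Killing tensors of a given order form a finite-dimensional space, and a nonzero one vanishes on no open set. This gives (a) and the absence of zero divisors. The ranks are integers because a rotation by $2\pi$ acts on sections as a scalar. Condition (c) holds with $b^*$ the formal adjoint tensor.

For (b), a rotationally invariant differential operator can be written uniquely as
\[
\sum_{i,j}\big(\alpha_{ij}(r)+\beta_{ij}(r)\partial_r\big)H^i(\J^2)^j .
\]
Put $\alpha=\sum\alpha_{ij}E^i\lambda^j$, $\beta=\sum\beta_{ij}E^i\lambda^j$ and $W=\rho\lambda+V-E$. The operator commutes with $H$ if and only if
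\[
2\alpha'+\beta''=0,\qquad \beta'''=4W\beta'+2W'\beta .
\]
Let $\beta_0$ be the part of $\beta$ of highest degree in $(E,\lambda)$. The second equation shows that the polynomial $(\rho\lambda-E)\beta_0^2$ does not depend on $r$. Since $\rho$ is not constant, it has infinitely many distinct linear factors, so it is zero. Hence $\beta=0$ and $\alpha'=0$. The scalars thus form the polynomial ring $\C[H,\J^2]$. As $e\neq0$ and there are no zero divisors, $U$ embeds.
\end{proof}

\subsection{Cones}\label{sec:proofcones}

We use three published results.
\begin{itemize}[nosep]
\item A variety has rational singularities near a point at which a Cartier divisor has them \cite{Elkik}.
\item A commutative algebra with a rational action of $SL_2$ is finitely generated and normal with rational singularities if its algebra $\Hh$ is \cite{Popov}.
\item A normal variety with rational singularities and a symplectic form on its smooth locus has symplectic singularities \cite{Namikawa}.
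\end{itemize}

\paragraph{Reduction to a surface.}
Let $\Rr$ be a cone and $Z$ the zero set of $\J$. Then $Z$ has codimension at least two. Indeed, at a general point of a divisor in $Z$, the differentials of the $J_i$ are proportional, so the orbit has dimension at most one. Such an orbit of $SL_2$ in an affine variety is a point. The tangent representation at a general point of the divisor is then trivial, and so is the action, which contradicts $\{h,e\}=e$.

It follows that $\Rr$ is the sum of the finite-dimensional $\so(3)$-submodules of $\Rr[e^{-1}]$. For the ideal of denominators of such a submodule is invariant and contains a power of $e$. Its zeros lie in $Z$, and $\Rr$ is normal.

As in Lemma~\ref{lem:basic}, $\Rr[e^{-1}]=\Hh[e^{-1}][h]$, and
\begin{equation}\label{eq:phicl}
\{A,\{A,b\}\}-4j^2Ab\in e\Hh_{j-1}\qquad(b\in\Hh_j),
\end{equation}
because $\{A,b\}\equiv2jhb$ and $A\equiv h^2$ modulo $e$. So $\Rr$ is determined by the Poisson algebra $\Bb=\Hh/(e-1)$, together with $A$ and the parity of $2j$. After adjoining $\sqrt e$, the open set $e\ne0$ is the Poisson product of $\Spec\Bb$ and a smooth symplectic surface. In particular $\Bb$ is normal and finitely generated. We grade it by the degree minus the rank.

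\paragraph{The models.}
For $\Alg_n(P)$ with $\deg P=d$, normalise $P$ to have leading coefficient $4$, with $\kappa=2$ if $d=0$. Filter $\Ww$ by $\deg x_i=(n+d-2)/2n$ and $\deg\partial_i=1-\deg x_i$. The symbol of $T$ is \eqref{eq:Tcl}, and the symbols of \eqref{eq:basis} are independent. The associated graded algebra is thus that of $\Yy_{n,d}$. Its algebra $\Hh$ is generated by $e$, $A$, $T$ and $K=\{A,T\}/2n$, with the single relation
\begin{equation}\label{eq:hyper}
K^2=AT^2-4A^{d-1}e^{2n}\quad(d\ge1),\qquad K^2=AT^2-4e^nT\quad(d=0).
\end{equation}
Setting $e=1$ gives a normal surface, whose bracket is a multiple of the Jacobian bracket. It is symplectic on its smooth locus, and it is singular exactly when $d\ge2$.

If $n+d>2$, the grading is positive and the section $e=A$ of \eqref{eq:hyper} is a Kleinian singularity. By the results quoted, $\Yy_{n,d}$ is a cone with rational singularities. Its bracket is nondegenerate in codimension one, so it is a symplectic singularity. For $\Xx_{n,d}$, the algebra $\Hh$ is the toric ring $\C[e,z,T_+,T_-]/(T_+T_--z^de^{2n})$, and the same conclusions follow.

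\paragraph{The general fibre.}
Now let $\Rr$ be a cone with $\Hh_0=\C[t]$ and $A=t^p$. By \eqref{eq:phicl}, a square root of $e$ in $\Hh_{1/2}$ would force $A=0$. Hence $\Bb$ is a domain. The element $t$ is not invertible in $\Bb$, since $t^{-1}$ would then lie in $\Rr$. Also by \eqref{eq:phicl}, the elements of $\Bb$ that commute with $A$ lie in $\C[t^{\pm1}]$.

Put $\tau=t$ if $p$ is even and $\tau=\sqrt t$ if $p$ is odd, and write $z=\sqrt A=\tau^\mu$. By normality, $t$ is not a square in the fraction field of $\Bb$, so
\[
\tilde\Bb=\Bb\otimes_{\C[t]}\C[\tau^{\pm1}]
\]
is a domain. By \eqref{eq:phicl}, the derivation $\{z,\cdot\}$ is diagonalisable on it, with eigenvalues in $\frac12\Z$ and kernel $\C[\tau^{\pm1}]$. Assume that eigenvalues of both signs occur. Then every homogeneous eigenvector is invertible, and
\[
\tilde\Bb=\C[\tau^{\pm1},u^{\pm1}],\qquad \{z,u\}=nu,\qquad n>0 .
\]
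For odd $p$, let $\sigma$ be the conjugation $\tau\mapsto-\tau$. Multiplying $u$ by a monomial in $\tau$, we arrange that $\sigma u=u^{-1}$, so that $u$ has degree zero.

\paragraph{The special fibre.}
By normality, $\Bb$ consists of the elements of $\Bb[t^{-1}]$ that are regular along the components of $t=0$. Each component gives a valuation $\nu$ of $\C(\tau,u)$ with value group $\Z$ and ramification index $\epsilon\in\{1,2\}$ over $\Bb$. This valuation is invariant under the grading. For even $p$ it is also invariant under the flow of $z\in\Bb$. It is therefore monomial in $\tau$ and in a local coordinate at some point $u_0\in\mathbb P^1$, with coprime weights $a\ge1$ and $b\ge0$. We call it toric if $b=0$ or $u_0\in\{0,\infty\}$. For even $p$ it is toric and $\epsilon=1$.

The form inverse to the bracket is a multiple of $dz\wedge du/u$. Its order along $\nu$ is $\mu a-1$ in the toric case and $\mu a+b-1$ otherwise. Since the bracket is regular on $\Bb$, this order is at most $\epsilon-1$. Moreover $\epsilon=2$ requires that $\sigma$ fix $\nu$, and $\mu$ is odd when $p$ is odd. These conditions leave only $\mu=a=1$, with
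\[
\nu\ \text{toric},\qquad\text{or}\qquad p=1,\quad u_0=\pm1,\quad b=1 .
\]
If $p=2$, then $\Bb$ is spanned by the monomials $z^iu^k$ with $i+ck\ge0$ for all $c$ in a finite nonempty set of integers. After multiplication of $u$ by a power of $z$, this ring is $\C[z,u,z^du^{-1}]$. The cone is $\Xx_{n,d}$.

If $p=1$, there are three cases.
\begin{itemize}
\item Some $\nu$ is toric. Let $b$ be the largest weight among the toric valuations. Then $\Bb$ is the invariant part of the span of the $z^iu^k$ with $i\ge b|k|$, the other conditions being redundant. It is generated by $A$, $T=z^b(u+(-1)^bu^{-1})$ and $\{A,T\}$. This is the surface of $\Yy_{n,b+2}$.
\item The valuations are the two at $u_0=\pm1$. These are the valuations of the normal surface generated by $A$, $T=(u-u^{-1})/z$ and $\{A,T\}$, which is the surface of $\Yy_{n,1}$.
\item There is one valuation, say at $u_0=-1$. Then we obtain in the same way $T=(u+2+u^{-1})/z^2$ and the surface of $\Yy_{n,0}$. Here $n\in\Z$, because otherwise the parity of $2j$ acts by $u\mapsto-u$.
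\end{itemize}
In each case $e^nT$ generates a finite-dimensional module, so it lies in $\Rr$. Its degree $n+d-2$ is therefore positive, and the cone is $\Yy_{n,d}$.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The statements of existence were proved with the models.

(i) Here $p=1$, so $\sigma$ makes the eigenvalues of $\{z,\cdot\}$ symmetric. They are not all zero, since then $\Bb=\C[A]$ and $\Aa=U$. So the cone is $\Yy_{n,d}$.

Each of its fibres $A=c\ne0$ is a single orbit: $\J$ runs over one orbit, and the flow of $A$ is transitive on the values of $u$. Hence every nonzero invariant ideal contains a nonzero scalar. This is condition (c) for the cone. It passes to $\Aa$ by lifting symbols, as do the other conditions of Definition~\ref{def:hidden}.

The tensors of $\Aa$ of rank less than $n$ lie in $U$, and $\Aa$ is generated by $\J$ and a lift of $T$, because the same holds for the cone. The normalisation \eqref{eq:R0} does not change the symbol of the lift. By Section~\ref{sec:proofclass}, $\Aa\cong\Alg_n(P)$. The symbols of \eqref{eq:R1} and \eqref{eq:R2} give $\deg g_1\le d-2$ and $\deg g_2=d-1$ for $d\ge1$, and $g_1=g_2=0$ for $d=0$. By \eqref{eq:g}, $\deg P=d$.

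(ii) Suppose that $A\ne0$. The moment map is dominant, so the general orbit has dimension three. Then $\Hh_0$ is a normal graded domain of dimension one, hence $\C[t]$. The derivation $\{z,\cdot\}$ is not zero, since $\Spec\Bb$ is a surface. If all its nonzero eigenvalues had the same sign, their eigenvectors would span a Poisson ideal defining a curve. This is impossible on a surface that is symplectic in codimension one. So the analysis above applies.

Suppose that $A=0$. Then $\J$ maps to the nilpotent cone $\C^2/\pm1$. Normalise $\Rr$ in the extension of its fraction field by $\sqrt e$. This gives a cover of degree at most two, unramified outside $Z$, which is again a symplectic singularity. On it, the two coordinates of $\C^2$ are regular functions of degree $\frac12$ with a nonzero constant bracket. Their Hamiltonian derivations lower the degree, so they are locally nilpotent. The cover therefore splits as $\C^2\times S$, where $S$ is a symplectic surface singularity, hence a plane or a Kleinian singularity. If the cover has degree two, its involution changes the sign of both coordinates and preserves their commutant $\C[S]$.
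\end{proof}

\subsection{Representations}

\begin{proof}[Proof of Theorem~\ref{thm:reps}]
\emph{Absence of multiplicities.} Let $V$ be irreducible and choose a multiplet $D_l\subset V$. Let $V_N$ be the span of its images under products with at most $N$ factors $T$. By Theorem~\ref{thm:family}(iii), $V_N/V_{N-1}$ is a quotient of $D_{Nn}\otimes D_l$.

The tensor $\phi_{Nn}T^N$ has no part of shift $Nn$. By \eqref{eq:top}, it is a combination of basis elements with fewer than $N$ factors $T$. By \eqref{eq:phival}, a spin $l'$ in $V_N/V_{N-1}$ thus satisfies $l'=l\pm Nn$ or $l+l'=Nn-1$. The triangle rule excludes the latter. So $V$ has no multiplicities and its spins lie in $l+n\Z$. Being irreducible, it is a chain, and both blocks of $T$ between neighbours are nonzero.

\emph{The ends of the chain.} Let $D_l\subset V$ and $z=l+\frac12$. If $z\ne n/2$, relation \eqref{eq:R0} fixes the diagonal block of $T$. If $z=n/2$, that block vanishes because $2l<n$. By \eqref{eq:R0} and Lemma~\ref{lem:basic}(i), $\kappa e^{n-1}\in UTU$, and $e^{n-1}\neq0$ on $D_l$. Hence $\kappa=0$ in this case, that is, $p(l-n)=0$.

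For a polynomial $\gamma$, the scalar $T\cdot\gamma(A)T$ is a polynomial in $A$. In $\Ww$ it equals
\[
\gamma((z+n)^2)\,\Phi_+(z)+\gamma((z-n)^2)\,\Phi_-(z)+\gamma(z^2)\,\Phi_0(z),\qquad
\Phi_\pm(z)=c_\pm F(\pm z)\prod_{i=1}^{2n}(2z\pm i).
\]
Here $c_\pm$ are nonzero constants and $\Phi_0$ is a polynomial multiple of $\delta^2$. The three functions are regular for $z>0$, except possibly at $z=n/2$ when $\kappa\ne0$, which does not occur in $V$.

Choose $\gamma$ so as to isolate one intermediate spin. The scalar product of two nonzero opposite blocks is nonzero. Hence $D_{l+n}$ occurs exactly when $\Phi_+(z)\ne0$, that is, when $p(l)\ne0$. For $z\ne n/2$, the multiplet $D_{l-n}$ is absent exactly when $\Phi_-(z)=0$. Together with the case $z=n/2$, this is \eqref{eq:bottom}. The diagonal blocks and the products of opposite blocks are now known, so $l_0$ determines $V$.

\emph{Existence.} Let $l_0$ satisfy \eqref{eq:bottom}, and put $z_0=l_0+\frac12$. Let $T$ act by \eqref{eq:T} on $\bigoplus_{N\ge0}D_{l_0+Nn}$, omitting the part that lowers $D_{l_0}$. All the coefficients are regular there. The defining relations are identities in $\Ww$ that are at most quadratic in $T$. On the blocks of this space, the only omitted term is the path $l_0\to l_0-n\to l_0$.

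This term is $F(-z)$ times a differential operator that begins with $2n$ derivatives. By \eqref{eq:bottom}, $F(-z)$ is regular at $z_0$. If $z_0>n$, it vanishes there. If $z_0\le n$, the derivatives annihilate $D_{l_0}$. So the relations hold, and Theorem~\ref{thm:family}(iii) gives a representation. If $l$ is the first member with $p(l)=0$, the higher multiplets form a submodule, and the quotient is the required chain. If there is no such member, the representation is already irreducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monopole}]
Take $n=2$ in \eqref{eq:T}, with $P$ and $\kappa$ as stated. The Cartesian component of $T$ is
\[
T_{zz}=\tfrac16[f,[f,T]]=2x_1^2x_2^2+2F(z)\,\partial_1^2\partial_2^2+2\delta(z)\big(h^2-\tfrac13\J^2\big).
\]
In the sector $J_z=m$, with $s=l+\frac32$, the product of its off-diagonal entries and its diagonal entry are
\[
\frac{P(s^2)\big(s^2-(m+\frac12)^2\big)\big(s^2-(m-\frac12)^2\big)}{s^2(s^2-1)},\qquad
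-\tfrac23(4q^2-1)H\,\frac{l(l+1)-3m^2}{(2l-1)(2l+3)} .
\]
These are the expressions obtained for $T'_{zz}$ in \cite[Section~4]{MV}. It is shown in \cite[Section~9.5]{MV} that, with these matrix elements, the five relations are identities of rational functions of $s$, $H$ and $q$. They therefore hold in $\Alg_2(P)$. They have the form required in Theorem~\ref{thm:family}(iii), so $\Alg(H,q)\cong\Alg_2(P)$. The classical limit and the representations are given by Theorems~\ref{thm:cones} and \ref{thm:reps}.

When $H$ is central, the argument of Section~\ref{sec:prooffamily} shows that the components of \eqref{eq:basis} span $\Alg(H,q)$ over $\C[H]$. Suppose that a combination of these tensors, of a fixed rank, vanishes on the Hilbert space. Take its part of highest shift $2N$. The blocks $l\to l+2$ of $T'$ are nonzero inside a level. So the polynomial coefficient in \eqref{eq:top}, which now also depends on $H$, vanishes for all large $l$ and all large radial quantum numbers. It is therefore zero, and the map to $\mathcal S(H,q)$ is injective.
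\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

In the presence of rotational invariance, an accidental degeneracy is governed by two data. The rank $n$ is the step between the angular momenta of a multiplet of the symmetry algebra, and the zeros of $P$ mark where the multiplet can end. The algebras $\so(4)$, $\su(3)$ and that of the monopole oscillator differ only in these data.

Three questions are not settled here. First, when the classical limit is not normal, Theorem~\ref{thm:class} determines the algebra only up to denominators in $\J^2$, and we have not classified the intermediate algebras. Second, we have not determined which pairs $(n,P)$ are realised by the operators \eqref{eq:H}. Third, the Whittaker reduction exists for every compact group, and a similar classification in higher rank would apply to non-abelian symmetries in more dimensions.

\end{document}
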